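\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\numberwithin{equation}{section}

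\begin{document}

\title{MULTIPLE EISENSTEIN SERIES WITH CHARACTER AND MODULAR FORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kina determined the dimension of the space of double Eisenstein series attached to the character of conductor $4$, and the modular forms in this space. We extend this theorem to every non-trivial primitive character. For conductor $4$ we also determine the modular forms in every depth, and all linear relations in depth three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Gangl, Kaneko and Zagier \cite{GKZ} introduced double Eisenstein series. These are functions on the upper half-plane $\mathbb H$ whose constant terms are double zeta values, and they explain why cusp forms produce relations among those values. Versions of level $2$ and of level $N$ are due to Kaneko and Tasaka \cite{KTa} and to Yuan and Zhao \cite{YZ}.

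In \cite{Ki}, Kina considered the series $\til H_{k_1,k_2}$ attached to the character $\chi_4$ of conductor $4$, which lift the double $\til T$-values of Kaneko and Tsumura \cite{KTs}. By \cite[Theorem 1.2]{Ki}, the $k-1$ series of weight $k$ are linearly independent over $\Q$. Moreover, for even $k\ge4$, the modular forms in their span make up a space of dimension $[(k-2)/4]+1$, spanned by products of two Eisenstein series. That theorem concerns one character and one depth. In the present paper we let each of them vary.

Let $\chi$ be a primitive character of conductor $N\ge3$. Put $\ee(u)=e^{2\pi iu}$ and $q=\ee(\tau)$, and let $\gs=\gs(\chi)=\sum_{a\bmod N}\chi(a)\ee(a/N)$. For $\lambda=Nm\tau+n$ we set $\chi(\lambda)=\chi(n)$, and we order these points lexicographically by $(m,n)$.

\begin{definition}
For $k_1,\dots,k_{r-1}\ge2$, $k_r\ge3$ and $k=k_1+\dots+k_r$, put
\begin{equation}\label{eq:def}
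H_{k_1,\dots,k_r}(\tau)=\frac1{\gs^r}\Bigl(\frac{N}{-2\pi i}\Bigr)^{k}
\sum_{0\prec\lambda_1\prec\dots\prec\lambda_r}
\frac{\chi(\lambda_1)\chi(\lambda_2-\lambda_1)\cdots\chi(\lambda_r-\lambda_{r-1})}{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}.
\end{equation}
\end{definition}

Section \ref{sec:fourier} extends this definition to all $k_i\ge1$ by shuffle regularization. For $\chi=\chi_4$ we have $H_{k_1,\dots,k_r}=(-4)^k(4i)^{-r}\til H_{k_1,\dots,k_r}$ whenever the right-hand side is defined in \cite{Ki}. If $(-1)^a=\chi(-1)$, then $H_a$ is the classical Eisenstein series
\[
H_a=\frac1{(a-1)!}\Bigl(\frac12L(1-a,\bar\chi)+\sum_{l,m\ge1}\bar\chi(l)l^{a-1}q^{lm}\Bigr)\in M_a(\Gamma_0(N),\bar\chi).
\]
Let $\cH_k^r$ be the $\C$-span of the series of weight $k$ and depth $r$. A function is called \emph{modular} of weight $k$ if it is a holomorphic modular form of weight $k$, possibly zero, for some congruence subgroup. Let $M\cH_k^r$ and $S\cH_k^r$ be the subspaces of modular forms and of cusp forms of weight $k$ in $\cH_k^r$.

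\begin{thm}\label{thm:two}
Let $\chi$ be any primitive character of conductor $N\ge3$, and let $k\ge2$. Then $\dim_\C\cH_k^2=k-1$, and
\begin{equation}\label{eq:basis}
\{H_aH_{k-a}\mid 1\le a\le k/2,\ (-1)^a=(-1)^{k-a}=\chi(-1)\}
\end{equation}
is a basis of $M\cH_k^2$. In particular $M\cH_k^2=0$ for odd $k$. For even $k\ge4$,
\[
\dim M\cH_k^2=\dim S\cH_k^2+1=
\begin{cases}[(k+2)/4]&(\chi\text{ odd}),\\ [k/4]&(\chi\text{ even}).\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:all}
Let $\chi=\chi_4$. For all $1\le r\le k$, the space $M\cH_k^r$ is spanned by the products $H_{a_1}\cdots H_{a_r}$ of weight $k$ with all $a_i$ odd. If $3\le r<k$ and $r\equiv k\bmod2$, then
\[
M\cH_k^r=H_1^{r-1}H_3\cdot M_{k-r-2}(\Gamma_0(4)),\qquad
\dim M\cH_k^r=\dim S\cH_k^r+1=\frac{k-r}2 .
\]
\end{thm}

Depth two gives about half of the cusp forms of level $4$ in even weight, and none in odd weight. All the others appear in depth at most four.

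\begin{cor}\label{cor:cusp}
Let $\chi=\chi_4$ and $k\ge5$, and let $r\in\{3,4\}$ have the parity of $k$. Then
\[
S_k(\Gamma_1(4))\subset M\cH_k^{r-2}+M\cH_k^r ,
\]
and for $k\ne6$ the series of weight $k$ and depth less than $r$ do not suffice. The modular forms of weight $k$ in $\cH_k^1+\dots+\cH_k^k$ are exactly the forms on $\Gamma_1(4)$ that vanish at the cusp $1/2$.
\end{cor}

\begin{thm}\label{thm:three}
Let $\chi=\chi_4$. Every linear relation among the series $H_{k_1,k_2,k_3}$ is the shuffle expansion of a linear relation among the modular forms $H_aH_bH_c$ with $a,b,c$ odd. For $k\ge4$,
\[
\dim_\C\cH_k^3=\binom{k-1}2-
\begin{cases}0&(k\text{ even}),\\[2pt] \Bigl[\dfrac{(k-9)^2+12}{48}\Bigr]&(k\text{ odd}).\end{cases}
\]
\end{thm}

Thus the first relation in depth three has weight $15$. By Proposition \ref{prop:key}(1), the dimensions above are the same for spans over $\Q(\chi)$.

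One might now expect that in every depth all relations come from polynomial relations among the modular $H_a$. We show in Section \ref{sec:higher} that for $\chi_4$ this fails in each depth $r\ge4$, so three is the last depth in which it holds. For $r\ge4$ we obtain only the order of growth of $\dim\cH_k^r$, not its exact value. We do not treat depth $r\ge3$ for other characters.

Several ingredients come from earlier work. Shuffle regularization in all depths is due to Bachmann and Tasaka \cite{BT} and, in level $N$, to Kanno \cite{Ka}. Section \ref{sec:fourier} presents their construction in the form we need. Imaginary parts of Fourier coefficients are used as in \cite{KTa,Ki}. The idea of approaching a cusp along $1/(M-\tau)$, $M\to\infty$, appears in Bachmann and Kanno \cite{BK}, who prove the analogue of Proposition \ref{prop:key}(1) in level one for indices $\ge2$. See also Yu \cite{Yu} on modularity in level one. The study of products of Eisenstein series through the Rankin--Selberg method and modular symbols follows \cite{BG,DN}, and independence results for twisted periods in level one are given in \cite{NX}.

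Our main tool is an asymptotic formula valid for all indices, at every cusp and from both sides (Section \ref{sec:cusp}). Section \ref{sec:prod} proves that certain products are linearly independent. The theorems are deduced in Sections \ref{sec:proof12} and \ref{sec:three}.

\section{The Fourier expansion of $H_{k_1,\dots,k_r}(\tau)$}\label{sec:fourier}

Let $\mathcal A$ be the algebra of non-commutative power series over $\C$ in letters $y_{a,j}$ with $a\in(\Z/N\Z)^\times$ and $j\ge0$. The letter $y_{a,j}$ has weight $j+1$ and depth $1$. Put $Y_a(u)=\sum_jy_{a,j}u^j$, and $Y_a=0$ if $a$ is not a unit.

A \emph{functional} is a finite linear combination of coefficient maps $\mathcal A\to\C$. To give a functional $f$ of weight $k$ and depth $r$ is to give the polynomials $\pair f{Y_{a_1}(u_1)\cdots Y_{a_r}(u_r)}$, which are homogeneous of degree $k-r$. We identify a polynomial $f(u_1,\dots,u_r)$ with the functional given by $\bar\chi(a_1\cdots a_r)f(u_1,\dots,u_r)$. When pairing with such functionals we may substitute $Y_a(u)=\bar\chi(a)y(u)$, where $y(u)=\sum_jy_ju^j$.

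The shuffle product of two polynomials is $f\sh f'=\sum_If(u_I)f'(u_{I^c})$, summed over the ways of distributing the variables in increasing order. The polynomials
\[
f_{k_1,\dots,k_r}=\frac{u_1^{k_r-1}}{(k_r-1)!}\,\frac{(u_2-u_1)^{k_{r-1}-1}}{(k_{r-1}-1)!}\cdots\frac{(u_r-u_{r-1})^{k_1-1}}{(k_1-1)!}
\]
form a basis. They are volumes of products of simplices, and so they multiply by the usual shuffle rule for indices.

Put
\[
\kappa(u)=\frac{\ee(u)}{1-\ee(u)},\qquad \Omega(u)=\frac1N\sum_{a\bmod N}\kappa\Bigl(\frac{u-a}N\Bigr)Y_a(u).
\]
The substitution above turns $\Omega$ into $\omega y$, where $\omega(u)=\gs^{-1}\sum_{n\ge1}\chi(n)\ee(nu/N)$. Let $K$ be the solution of $K'=-\Omega K$ on $\mathbb H$ with $K(i\infty)=1$. Near $l\in\Z$ we have $K(u)=(1+O(u-l))(u-l)^{Y_l(l)/2\pi i}K_l$ with $K_l\in\mathcal A$. Define
\[
\Phi_0(\tau)=\prod_{l\ge1}\exp\bigl(\kappa(l\tau)Y_l(l)\bigr),\qquad
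\Phi(\tau)=K_0\prod_{l\ge1}\exp\bigl(\kappa(l\tau)K_l^{-1}Y_l(l)K_l\bigr).
\]
Products are always ordered from left to right. Let $\bar\Phi$ be obtained from $\Phi$ by conjugating all Fourier coefficients. For a functional $f$ we set
\[
g(f)=\pair f{\Phi_0},\qquad H(f)=\pair f\Phi,\qquad \bar H(f)=\pair f{\bar\Phi}.
\]

\begin{prop}\label{prop:fourier}
\begin{enumerate}
\item $H(f\sh f')=H(f)H(f')$, and likewise for $\bar H$.
\item If $f$ has weight $k$ and depth $r$, the difference of any two of $g(f),H(f),\bar H(f)$ can be written as $g(f')$ and as $H(f'')$, with $f',f''$ of weight $<k$ and depth $<r$.
\item If $k_1,\dots,k_{r-1}\ge2$ and $k_r\ge3$, then $H(f_{k_1,\dots,k_r})$ is the series \eqref{eq:def}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) All factors of $\Phi$ are group-like when the letters are taken to be primitive.

(2) Let $\mathsf t_l$ be the automorphism $Y_a(u)\mapsto Y_a(u+l)$. Since $\Omega(u+N)=\mathsf t_N\Omega(u)$, the element $\mathsf t_{-l}(K_l^{-1}Y_l(l)K_l)$ depends only on $a=l\bmod N$. For a unit $a$ it equals $y_{a,0}$ plus terms of depth $\ge2$. Hence $K_l^{-1}Y_l(l)K_l=\sum_jl^j\,\mathsf a(y_{a,j})$ for an automorphism $\mathsf a$ such that $\mathsf a-1$ raises both weight and depth. Thus $\Phi=K_0\,\mathsf a(\Phi_0)$, and $\Phi_0$ has rational coefficients. This gives (2).

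(3) For a finitely supported function $c$ on the points $\mu\succ0$, put $V_c(u)=\gs^{-1}\sum_\mu c(\mu)\ee(\mu u/N)$. The equation $F'=-V_cyF$ has a unique solution $F_c$ such that the coefficients of $F_c-1$ are combinations of the $u^j\ee(\lambda u/N)$ with $\lambda\succ0$. Successive integration shows that $\pair{f_{k_1,\dots,k_r}}{F_c(0)}$ is the sum \eqref{eq:def} with each $\chi(\lambda_i-\lambda_{i-1})$ replaced by $c(\lambda_i-\lambda_{i-1})$, where $\lambda_0=0$.

Write $c=c_0+c_1$, with $c_0$ supported on $m=0$ and $c_1$ on $m>0$. Then $F_{c_0}^{-1}F_c\to1$ as $u\to+\infty$. So $F_{c_0}(0)^{-1}F_c(0)$ is the ordered exponential of $V_{c_1}F_{c_0}^{-1}yF_{c_0}$ over $[0,\infty)$. Take $c_1(Nm\tau+n)=\chi(n)\max(0,1-|n|/T)$ for $0<m\le T'$. As $T\to\infty$, the Fej\'er kernels concentrate $V_{c_1}\,du$ at the integers $l$, with masses $\bar\chi(l)\sum_{m\le T'}q^{lm}$ and bounded total variation. Letting also $T'\to\infty$, we get
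\[
F_c(0)\longrightarrow F_{c_0}(0)\prod_{l\ge1}\exp\bigl(\bar\chi(l)\kappa(l\tau)F_{c_0}(l)^{-1}y(l)F_{c_0}(l)\bigr).
\]
Now let $c_0(n)$ tend to $\chi(n)\ee(i\eta n/N)$ with $\eta>0$, so that $F_{c_0}(u)\to\mathsf t_{-i\eta}K(u+i\eta)$, and finally let $\eta\to0$. The right-hand side tends to $\Phi$. In \eqref{eq:def} all these limits may be taken termwise, by absolute convergence.
\end{proof}

\begin{definition}
For all $k_1,\dots,k_r\ge1$ we put $H_{k_1,\dots,k_r}=H(f_{k_1,\dots,k_r})$.
\end{definition}

\begin{remark}
For a polynomial $f(u,v)$ the definition reads
\[
H(f)=\pair f{K_0}+g(f)+\sum_{l\ge1}\bar\chi(l)\kappa(l\tau)\int_0^{i\infty}\Bigl(\omega(s)f(s,l)+\omega(l+s)\bigl(f(l,l+s)-f(l+s,l)\bigr)\Bigr)ds .
\]
For $\chi_4$ and $f=f_{k_1,k_2}$ this is, term by term and up to our normalization, the expansion by which $\til H_{k_1,k_2}$ is defined in \cite[Section 2]{Ki}.
\end{remark}

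We next describe the imaginary part. With the convention $\Li_1(1)=0$, put
\[
\mathcal L_j(x)=\Li_{j+1}(\ee(x/N))+(-1)^j\Li_{j+1}(\ee(-x/N)),\qquad
\Psi_{j,b}(u)=\sum_{a}\mathcal L_j(b-a)Y_a^{(j)}(u),
\]
where $Y_a^{(j)}$ is the $j$-th derivative. Let $d_j$ be the derivation $Y_b(u)\mapsto[Y_b(u),\Psi_{j,b}(u)]$. Define $\partial_j$ by
\[
\pair{\partial_jf}W=\pair f{\Psi_{j,0}(0)W+d_jW}.
\]
It lowers the depth by $1$ and the weight by $j+1$.

\begin{lem}\label{lem:im}
Let $c_j=N^j(-2\pi i)^{-j-1}$. If $f$ has depth $r$, then
$H(f)-\bar H(f)=\sum_{j\ge0}c_jH(\partial_jf)+H(f')$ with $f'$ of depth $\le r-2$.
\end{lem}

\begin{proof}
Up to a multiple of $Y_l(l)$, the depth one part of $K_l$ is the regularized integral
\[
\int_0^{i\infty}\Omega(l+s)\,ds=\sum_{a,j}c_j\Li_{j+1}\bigl(\ee((l-a)/N)\bigr)Y_a^{(j)}(l).
\]
Subtracting its conjugate gives $\sum_jc_j\Psi_{j,l}(l)$. Insert this in $\Phi=K_0\,\mathsf a(\Phi_0)$ and use Proposition \ref{prop:fourier}(2).
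\end{proof}

\section{The behavior at the cusps}\label{sec:cusp}

\subsection{An asymptotic formula}
We work in $\mathcal A$ modulo terms of large weight. This algebra is finite-dimensional, and its augmentation ideal $\mathfrak m$ is nilpotent. Let $L\ge1$ and
\[
A_l(u)=\sum_{b\in L^{-1}\Z/\Z}\kappa(u-b)Y_{l,b}(u)\qquad(l\in\Z/L\Z,\ Y_{l,b}\in\mathfrak m[u]).
\]
Let $A$ be the average of the $A_l$. Let $J$ solve $J'=-AJ$ on $\mathbb H$ with $J(i\infty)=1$. For $m\in L^{-1}\Z$, let $R_{l,m}=-Y_{l,m}(m)/2\pi i$ and $R_m$ be the residues of $A_l$ and $A$ at $m$. Then
\begin{equation}\label{eq:local}
J(u)=(1+O(u-m))(u-m)^{-R_m}J_m .
\end{equation}
Powers are taken with the principal logarithm. By nilpotency, $J_m$ and the implied constant grow at most polynomially in $m$. With $X\to\infty$ through multiples of $L$, define
\begin{align*}
\Lambda_0&=\lim\ \Bigl(\prod_{0<n\le X}\exp\frac{R_{n,0}}n\Bigr)X^{-R_0},\\
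\Lambda_m&=\lim\ (m\tau-X)^{R_m}\Bigl(\prod_{-X<n\le X}\exp\frac{R_{n,m}}{m\tau+n}\Bigr)(m\tau+X)^{-R_m}\qquad(m\ne0).
\end{align*}
The limits exist because
\begin{equation}\label{eq:step}
w^{R_m}\Bigl(\prod_{n=1}^L\exp\frac{R_{n,m}}{w+n}\Bigr)(w+L)^{-R_m}=1+O(|w|^{-2}\log^C|w|).
\end{equation}
Regard $\Lambda_m-1$ as a polynomial in the $R_{n,m}$. Its coefficients are fixed holomorphic functions of $w=m\tau$, which have period $L$ and tend to $0$ as $|\Img w|\to\infty$. Hence $\Lambda_m-1$ decays exponentially in $|m|$. The partial fraction expansion of the cotangent shows that its linear part is
\begin{equation}\label{eq:linear}
\Lambda_m^{(1)}=\frac\ep L\sum_{l\bmod L}\kappa\Bigl(\frac{\ep(l+m\tau)}L\Bigr)Y_{l,m}(m),\qquad \ep=\operatorname{sgn}m .
\end{equation}
If the $R_{l,m}$ commute with each other for a given $m\neq0$, then $\Lambda_m=\exp\Lambda_m^{(1)}$.

\begin{lem}\label{lem:asymp}
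Let $\ep=\pm1$ and $h=1/(\ep M-\tau)$. As $M\to\infty$ through multiples of $2L^2$, we have
\begin{equation}\label{eq:asymp}
\prod_{l\ge1}\exp\bigl(hA_l(lh)\bigr)=\Lambda_0h^{-R_0}J_0\prod_{\ep m>0}J_m^{-1}h^{R_m}\Lambda_mh^{-R_m}J_m+O(M^{-1/4})
\end{equation}
locally uniformly in $\tau\in\mathbb H$. The last product is ordered by increasing $|m|$.
\end{lem}

\begin{proof}
The letter $C$ denotes varying constants that depend only on the $A_l$ and the truncation. Put
\[
B(t)=J(ht)^{-1}\Bigl(\prod_{n=1}^L\exp\bigl(hA_n(ht+hn)\bigr)\Bigr)J(ht+hL).
\]
Write $u=ht\in\mathbb H$ and $\varrho=\min(1,\operatorname{dist}(u,L^{-1}\Z))$. The middle product and $J(u)J(u+hL)^{-1}$ both equal $1+hLA(u)$ to first order in $h$. Therefore, when $M\varrho$ is large,
\begin{equation}\label{eq:B}
B(t)-1\ll(M\varrho)^{-2}(1+|u|)^C(\log M)^Ce^{-2\pi\Img u}.
\end{equation}
Fix a small $\delta>0$. Choose $X\in L\Z$ with $X\asymp M^{1/2}$. Choose $t_0\asymp M^{1+\delta}$ with $t_0/M\in(2L)^{-1}+L^{-1}\Z$, so that $t_0\in L\Z$. We cut the product at $t_0$ and at the points $|m|M\pm X$ in $(0,t_0)$. At each cut $t$ we insert $J(ht)J(ht)^{-1}$.

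\emph{The pieces near the poles.} For $l=|m|M+n$ with $\ep m\ge0$ and $|n|\le X$, we have $l\equiv n\bmod L$ and $lh-m=h(m\tau+n)$. Hence
\[
hA_l(lh)=\frac{R_{n,m}}{m\tau+n}+O(M^{-1+C\delta}).
\]
By \eqref{eq:local} and \eqref{eq:step}, the piece around $|m|M$ is $J_m^{-1}h^{R_m}\Lambda_mh^{-R_m}J_m+O(M^{-1/2+C\delta})$. The first piece is $\Lambda_0h^{-R_0}J_0$, with the same error.

\emph{The pieces between the poles.} Each of these is a product of factors $B(t)$ with $t\in L\Z$ and $M\varrho\gg\operatorname{dist}(t,ML^{-1}\Z)\ge X$. By \eqref{eq:B} it is $1+O(M^{-1/2+C\delta})$.

There are $O(M^\delta)$ pieces before $t_0$. By nilpotency, their product equals the main term of \eqref{eq:asymp} up to $O(M^{-1/2+C\delta})$.

\emph{The tail.} The last piece is $\prod_{n\ge0}B(t_0+nL)$. It equals the finite sum $\sum_sF_s(t_0)$, where
\[
F_0=1,\qquad \phi_s(t)=(B(t)-1)F_s(t+L),\qquad F_{s+1}(t)=\sum_{n\ge0}\phi_s(t+nL).
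\]
Put $u_0=ht_0$, so that $\Img u_0\asymp M^{\delta-1}$. For $0<\lambda<1$ let
\[
\mathcal D_\lambda=\{t\mid\Img u>\lambda\Img u_0\},\qquad
\mathcal D'_\lambda=\{t\in\mathcal D_\lambda\mid|\Real(u-u_0)|<(1-\lambda)/2L\}.
\]
We claim that $F_s\ll M^{-1/2}e^{-\Img u}$ on $\mathcal D'_\lambda$ for every $\lambda$ and every $s\ge1$. This will finish the proof.

On $\mathcal D_{\lambda/2}$ the function $\phi_s$ is holomorphic, and summing \eqref{eq:B} trivially gives $\phi_s\ll M^C(1+|u|)^Ce^{-2\pi\Img u}$. On $\mathcal D'_{\lambda/2}$ we have $\varrho\gg1$, and $F_s(t+L)$ is bounded by induction. So $\phi_s\ll M^{-3/2}e^{-\Img u}$ there. For $t\in\mathcal D'_\lambda$, the Euler--Maclaurin formula gives, with constants $b_i$,
\[
F_{s+1}(t)=\frac1L\int_t^{t+\infty}\phi_s(x)\,dx+\sum_{i<p}b_i\phi_s^{(i)}(t)+O\Bigl(\int_0^\infty|\phi_s^{(p)}(t+x)|\,dx\Bigr).
\]
Apply Cauchy's estimate on discs of radius $\asymp M^\delta$. The middle sum is $\ll M^{-3/2}e^{-\Img u}$. The remainder is $\ll M^{C-p\delta}e^{-\Img u}$, which is negligible for large $p$. In the first integral, exponential decay allows us to rotate the path so that $hx$ runs vertically upwards. The new path stays in $\mathcal D'_\lambda$, so the integral is $\ll M^{-1/2}e^{-\Img u}$. This proves the claim.
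\end{proof}

\subsection{Consequences}
From now on $h=1/(\ep M-\tau)$, and $M\to\infty$ through sufficiently divisible integers. We take $\ep=1$ unless stated otherwise. Let $f$ have weight $k$ and let $\rho\in\Q$. Then $h^kg(f)(\rho+h)$ is the pairing of $f$ with the left-hand side of \eqref{eq:asymp} for
\begin{equation}\label{eq:Arho}
A_l(u)=\kappa(u+l\rho)Y_l(u).
\end{equation}
In particular it is $O(\log^CM)$. By Proposition \ref{prop:fourier}(2), it differs from $h^kH(f)(\rho+h)$ by $o(1)$.

If $F$ is modular of weight $k$, then its expansion at $\rho$, namely $F|_\rho(\tau)=(-\tau)^{-k}F(\rho-1/\tau)$, is periodic. Hence
\begin{equation}\label{eq:mod}
h^kF(\rho+h)=F|_\rho(\tau)\qquad\text{for both signs }\ep .
\end{equation}

Let $\iota$ denote the automorphism $Y_a(u)\mapsto-Y_{-a}(-u)$ and also its transpose. On polynomials of weight $k$ and depth $r$ it acts by $(-1)^k\chi(-1)^r$.

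\begin{prop}\label{prop:key}
\begin{enumerate}
\item The kernel of $H$ is graded by weight and is defined over $\Q$.
\item If $f$ has weight $k$ and $H(f)$ is modular of weight $k$, then $H(f)=H(\iota f)=\bar H(f)$. Moreover $H(f)$ is invariant under $\left(\begin{smallmatrix}1&0\\-N&1\end{smallmatrix}\right)$ in weight $k$.
\item Let $f$ have weight $k$ and depth $r\ge2$. Suppose that $H(f+f')$ is modular of weight $k$ for some $f'$ of weight $k$ and depth $<r$. Then for each $j$ we have $H(\partial_jf+f_j')=0$ for some $f_j'$ of weight $k-j-1$ and depth $<r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\rho=-1/N$ and $L=N$. Then $J(u)$ is $K(Nu)$ with each term of weight $n$ multiplied by $N^{-n}$. At $m=l/N$ only $A_l$ can have a pole, and there is no pole at $0$. Put $\tau'=1/N+\tau/N^2$. By \eqref{eq:linear} and \eqref{eq:asymp}, for $f$ of weight $k$,
\[
\lim\,(Nh)^kH(f)(-1/N+h)=\Bigl\langle f,\ K_0\prod_{l\ge1}\exp\bigl(\ep\kappa(l\tau')K_{\ep l}^{-1}Y_{\ep l}(\ep l)K_{\ep l}\bigr)\Bigr\rangle .
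\]
The differential equation gives $K(-\bar u)=\iota\overline{K(u)}$. Hence
\begin{equation}\label{eq:self}
\lim\,(Nh)^kH(f)(-1/N+h)=\begin{cases}H(f)(\tau')&(\ep=1),\\ \bar H(\iota f)(\tau')&(\ep=-1).\end{cases}
\end{equation}
The same holds with $g(f)$ on the left.

(1) Applied to a relation, \eqref{eq:self} isolates the part of highest weight. So the kernel is graded. Together with Proposition \ref{prop:fourier}(2), it also shows that $H(f)=0$ if and only if $g(f)=g(f')$ for some $f'$ of lower weight. This condition is defined over $\Q$.

(2) By \eqref{eq:mod}, the case $\ep=1$ of \eqref{eq:self} is the stated invariance. Comparing the two signs gives $H(f)=\bar H(\iota f)$. By (1) and Proposition \ref{prop:fourier}(2), it follows that $H(f)=H(\iota f)$. So $H(\iota f)$ is modular too, and the same argument gives $H(\iota f)=\bar H(f)$.

(3) Apply (2) to $f+f'$, then Lemma \ref{lem:im}, and separate the weights by (1).
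\end{proof}

Let now $f$ be a polynomial of weight $k$ and depth $r$. For $\rho=0$ the average $A$ vanishes, so $J=1$, and
\begin{equation}\label{eq:zero}
\lim h^kH(f)(h)=\Bigl\langle f,\prod_{m\ge0}\exp\bigl(\beta_my(m)\bigr)\Bigr\rangle .
\end{equation}
Here $\beta_0=-L(1,\bar\chi)/2\pi i\ne0$ and
\[
\beta_m=\frac{\gs(\bar\chi)}N\sum_{n\ge1}\chi(n)\ee(mn\tau/N)\qquad(m>0).
\]
In particular, for modular $H_a$ the order of $H_a|_0$ in $\ee(\tau/N)$ is $0$ if $a=1$, and exactly $1$ if $a\ge2$.

For $\chi=\chi_4$ we put
\[
s_n=\frac1{q^n+q^{-n}},\qquad \Theta(f)(\tau)=\Bigl\langle f,\prod_{n\ge1\text{ odd}}\exp\bigl(s_ny(n)\bigr)\Bigr\rangle .
\]
Then $\Theta$ also respects the shuffle product.

\begin{lem}\label{lem:half}
For $\chi=\chi_4$ and a polynomial $f$ of weight $k$ and depth $r$,
\begin{align}
\lim h^kH(f)(1/2+h)&=2^{-k}i^r\,\Theta(f)(\tau/8),\label{eq:half}\\
\lim h^k\Theta(f)(h)&=4^{-k}i^r\,H(f)(1/2+\tau/8).\label{eq:back}
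\end{align}
\end{lem}

\begin{proof}
Take $L=4$. For $\rho=1/2$ we again have $J=1$. The poles are at $m\in\frac12+\Z$, and $\Lambda_m=\exp(\beta_my(m))$. This gives \eqref{eq:half}.

For \eqref{eq:back} take $A_l(u)=\frac i2\sum_{a\bmod4}\chi_4(a)\kappa(u-a/4)y(u)$ for odd $l$, and $A_l=0$ for even $l$. The average is the one for $\rho=-1/4$, with $y$ replaced by $iy$. By \eqref{eq:linear},
$\Lambda_{n/4}^{(1)}=\frac i4\chi_4(n)\kappa(n(1/2+\tau/8))\,y(n/4)$. We conclude as for \eqref{eq:self}.
\end{proof}

\section{Products of two Eisenstein series}\label{sec:prod}

For a character $\alpha$ modulo $N$ and $a\ge3$ with $\alpha(-1)=(-1)^a$, put $E_{a,\alpha}=\sum_{m,n}\alpha(n)(Nm\tau+n)^{-a}$. Thus $E_{a,\chi}$ is a non-zero multiple of $H_a$. We write $a_n(F)$ for Fourier coefficients, $F_\psi=\sum\psi(n)a_n(F)q^n$, and $\chi_0$ for the trivial character modulo $4$. The next lemma is a variant of \cite[Proposition 5.1]{Ki}.

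\begin{lem}\label{lem:rankin}
Let $k\ge5$. Let $E'\in M_{k-a}(\Gamma_0(N),\bar\psi)$ have $a_n(E')=\sum_{d\mid n}\bar\psi(d)d^{k-a-1}$ for $n\ge1$, and put $\nu=\bar\alpha\bar\psi$. There are an automorphism $\mathbb T$ of $S_k(\Gamma_0(N),\nu)$ and a constant $c\ne0$, both independent of $a$, such that the Petersson product satisfies
\[
(F,E_{a,\alpha}E')=c\,L((\mathbb TF)_\psi,a).
\]
\end{lem}

\begin{proof}
Hecke's bound gives $\|T_m\|\ll m^{k/2}$. So $\mathbb T_t=\sum_{m\ge1}T_mm^{1-k-t}$ converges absolutely for $t>-1/2$, and it is invertible by its Euler product.

Insert the factor $(\Img\tau)^t|Nm\tau+n|^{-2t}$ in $E_{a,\alpha}$. For large $t$, unfolding turns the Petersson product into $2\Gamma(k-1+t)(4\pi)^{1-k-t}$ times
\[
L(a+2t,\bar\alpha)\sum_{d,m\ge1}\frac{\psi(d)a_{dm}(F)}{d^{a+t}m^{k-1+t}}=L((\mathbb T_tF)_\psi,a+t).
\]
The equality follows from $a_d(T_mF)=\sum_{e\mid(d,m)}\nu(e)e^{k-1}a_{dm/e^2}(F)$. Both the Petersson product and the last expression are real-analytic for $t>-1/2$. Put $t=0$.
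\end{proof}

\begin{lem}\label{lem:periods}
The linear forms $F\mapsto L(F_\psi,a)$ on $S_k(\Gamma_0(N),\bar\alpha\bar\psi)$ are linearly independent in each of the following cases.
\begin{enumerate}
\item $\alpha=\psi=\chi$, $k\ge6$ is even, $k/2\le a\le k-2$ and $(-1)^a=\chi(-1)$.
\item $N=4$, $\{\alpha,\psi\}=\{\chi_0,\chi_4\}$, $k\ge5$ is odd, and $2\le a\le k-2$ has a fixed parity.
\end{enumerate}
\end{lem}

\begin{proof}
The space $S_k(\Gamma_0(4),\chi_4)$ has a basis of newforms. It is permuted by conjugation, and $\overline{a_n}=\chi_4(n)a_n$ for odd $n$. So in (2) the two choices of $\psi$ are equivalent, and we take $\psi=\chi_4$. Thus $\psi$ is primitive in both cases.

Put $w=k-2$. We use the Manin symbols $[P,(u,v)]$ for $\Gamma_1(N)$. Here $P(X,Y)$ is homogeneous of degree $w$, and $(u,v)\in(\Z/N\Z)^2$ has order $N$. A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $[P,(u,v)]\gamma=[P(aX+bY,cX+dY),(u,v)\gamma]$. We need the following facts from \cite[Section 1]{Me}.
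\begin{itemize}
\item The space of modular symbols is the quotient of the space of Manin symbols by the images of $1+\gamma_2$, $1+\gamma_3+\gamma_3^2$ and $1-\gamma_2^2$, where $\gamma_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\gamma_3=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$.
\item A symbol with $P(1,0)=P(0,1)=0$ is cuspidal.
\item Integration pairs the cuspidal symbols non-degenerately with $S_k(\Gamma_1(N))\oplus\overline{S_k(\Gamma_1(N))}$. For holomorphic $F$ the pairing is $\int_0^{i\infty}(F|_k\gamma)(\tau)P(\tau,1)\,d\tau$, where $\gamma\in SL_2(\Z)$ has bottom row $\equiv(u,v)$.
\end{itemize}

Let $P=\sum_ap_aX^{a-1}Y^{k-a-1}$, with $a$ in the given range, and put
\[
\xi=\sum_{u,v}\bar\alpha(u)\bar\psi(v)[P,(u,v)].
\]
This symbol is cuspidal. It pairs to zero with forms of character different from $\alpha\psi$. If $F$ has character $\alpha\psi$ and $F^*$ is its Fricke transform, the pairing is a non-zero constant times
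\[
\sum_{j\bmod N}\bar\psi(j)\int_0^{i\infty}F^*\Bigl(\frac{\tau+j}N\Bigr)P(\tau,1)\,d\tau
=\gs(\bar\psi)\sum_ap_a(a-1)!\Bigl(\frac N{-2\pi i}\Bigr)^aL(F^*_\psi,a).
\]
Suppose that this vanishes for all $F$. We must show that $P=0$.

The involution $[P,(u,v)]\mapsto[P(-X,Y),(-u,v)]$ exchanges the holomorphic and antiholomorphic pairings up to sign, and it sends $\xi$ to $\pm\xi$. So $\xi$ is zero as a modular symbol. As $\xi\gamma_2^2=\xi$, we can write $\xi=x+z$ with $x\gamma_2=x$ and $z\gamma_3=z$. Put $\eta=\xi-\xi\gamma_2=z-z\gamma_2$. Since $\gamma_3^2\gamma_2=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the components of $\eta$ satisfy
\begin{align*}
\eta_{u,v}(X,Y)&=\bar\alpha(u)\bar\psi(v)P(X,Y)-\bar\alpha(-v)\bar\psi(u)P(-Y,X)\\
&=z_{u,v}(X,Y)-z_{-v,u}(-Y,X)=z_{u,v}(X,Y)-z_{u,v-u}(X+Y,Y).
\end{align*}
They vanish unless $u$ and $v$ are units. If $u$ is not a unit, the last expression shows that $z_{u,v}$ is invariant under $X\mapsto X+NY$, so $z_{u,v}\in\C Y^w$. The middle expression then gives $z_{1,n}=b_nX^w$ for every non-unit $n$, with $b_n\in\C$. Telescoping the last expression, we obtain for such $n>0$
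\begin{equation}\label{eq:tele}
\sum_{v=1}^n\eta_{1,v}(X-v,1)=b_n(X-n)^w-b_0X^w .
\end{equation}

In case (1), $\eta_{1,v}(X,1)=\bar\chi(v)Q(X)$ with $Q(X)=P(X,1)+P(1,X)$. Take $n=N$. The left-hand side of \eqref{eq:tele} has degree $\le w-2$, so $b_N=b_0=0$ and $\sum_v\bar\chi(v)Q(X-v)=0$. One of the sums $\sum_{v=1}^N\bar\chi(v)v$ and $\sum_{v=1}^N\bar\chi(v)v^2$ is non-zero, because one of $L(0,\bar\chi)$ and $L(-1,\bar\chi)$ is. Hence $\deg Q\le1$. But $Q(X)=X^wQ(1/X)$ and $w\ge4$, so $Q=0$. Since all $a\ge k/2$, we get $P=0$.

In case (2), take $n=2$. Then $P(X,1)-P(-1,X)=b_2(X-1)^w-b_0(X+1)^w$. The left-hand side has no term of degree $0$ or $w$, and $w$ is odd, so $b_0=b_2=0$. The two terms on the left have opposite parities. Hence $P=0$.
\end{proof}

For even $b\ge2$ put
\begin{equation}\label{eq:Z}
Z_b=\tfrac12(1-2^{b-1})\zeta(1-b)+\sum_{l\ge1\text{ odd}}l^{b-1}\kappa(l\tau)\in M_b(\Gamma_0(2)).
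\end{equation}
This is $G_b(\tau)-2^{b-1}G_b(2\tau)$ for the Eisenstein series $G_b$ of level one, so it does not vanish at the cusp $0$.

\begin{prop}\label{prop:prod}
The products \eqref{eq:basis} are linearly independent. For $\chi=\chi_4$ and odd $k\ge3$, so is each of the families
\begin{gather}
\{E_{a,\chi_0}H_{k-a}\mid4\le a\le k-1,\ a\text{ even}\},\label{eq:fam1}\\
\{H_k\}\cup\{H_aZ_{k-a}\mid1\le a\le k-2,\ a\text{ odd}\}.\label{eq:fam2}
\end{gather}
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{Ki}, for even $a\ge4$,
\begin{equation}\label{eq:kina}
E_{a,\chi_0}\text{ is a non-zero multiple of }\textstyle\sum_{p\text{ odd}}H_pH_{a-p}.
\end{equation}
So it has order exactly $1$ at the cusp $0$. In each of the three families, at most one member has the factor $H_1$. By \eqref{eq:zero}, that member has smaller order at $0$ than all the others. It therefore occurs in no relation.

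This settles $k\le4$, where at most one other member exists. For $k\ge5$, pair a relation with cusp forms, to which $H_k$ is orthogonal. Then apply Lemmas \ref{lem:rankin} and \ref{lem:periods}. In \eqref{eq:basis}, the factor of larger weight plays the role of $E_{a,\alpha}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:all}}\label{sec:proof12}

\subsection{Proof of Theorem \ref{thm:two}}

\begin{lem}\label{lem:reflect}
Let $\ell(u,v)$ be a polynomial such that $\ell(u,u+s)$ and $\ell(u+s,u)$ are odd in $s$. Then $\ell$ is an odd polynomial in $v-u$.
\end{lem}

\begin{proof}
We have $\ell(u,u+s)=-\ell(u,u-s)=\ell(u-2s,u-s)$. So $\ell(u,u+s)$ is periodic in $u$, and hence independent of $u$.
\end{proof}

For odd $w$ put
\[
e_w(u,v)=\tfrac12\bigl((v+u)^w+(v-u)^w\bigr).
\]
This polynomial is even in $u$, and $e_w(u,v)-e_w(v,u)=(v-u)^w$.

Let $f(u,v)$ be homogeneous of degree $w=k-2$, and assume that $H(f)$ is modular of weight $k$. Put $\ell(u,v)=f(u,v)-f(v,u)$. Let $f_j$ and $\ell_j$ be the coefficients of $s^j$ in $f(s,1)$ and in $\ell(1,1+s)$. Since a Lambert series determines its coefficients, $H$ is injective in depth one. Hence $\partial_jf=0$ by Proposition \ref{prop:key}(3). Evaluating on $Y_b(1)$ for a unit $b$ gives
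\begin{equation}\label{eq:cond}
I_j(0)f_j+I_j(b)\ell_j=0,
\end{equation}
where
\[
I_j(b)=\sum_a\bar\chi(a)\mathcal L_j(b-a)=\bar\gs\sum_{n\ge1}\frac{\chi(n)}{n^{j+1}}\bigl(\ee(nb/N)+(-1)^j\chi(-1)\ee(-nb/N)\bigr).
\]
The second term of \eqref{eq:cond} is omitted for $j=0$, as $\ell_0=0$.

If $(-1)^j=\chi(-1)$, then $I_j(0)=2\bar\gs L(j+1,\chi)\ne0$. Suppose instead that $(-1)^j=-\chi(-1)$ and $j\ge1$. Then $I_j(0)=0$. The odd function $\sin(2\pi b/N)$ does not vanish on the units, so some odd character $\psi$ modulo $N$ has $\gs(\psi)\ne0$. For this character,
\[
\sum_b\psi(b)I_j(b)=2\bar\gs\,\gs(\psi)L(j+1,\chi\bar\psi)\ne0 .
\]
Hence $\ell_j=0$ whenever $(-1)^j=-\chi(-1)$.

If $\chi$ is even, this says that $\ell(u,u+s)$ is even in $s$. A non-zero antisymmetric polynomial vanishes to odd order on the diagonal, so $\ell=0$.

If $\chi$ is odd, Lemma \ref{lem:reflect} gives $\ell=c(v-u)^w$. Suppose that $c\ne0$. Then $k$ is odd, so $\iota f=-f$, and $H(f)=0$ by Proposition \ref{prop:key}(2). By \eqref{eq:cond}, $f_j=0$ for odd $j<w$. As $f-ce_w$ is symmetric, it follows that $f=ce_w+c'(u^w+v^w)$. The coefficients of $\ee(\tau/N)$ and $\ee(2\tau/N)$ in \eqref{eq:zero} give first $f(0,1)=0$ and then $f(1,1)=0$. That is, $c+c'=0$ and $2^{w-1}c+2c'=0$. This is impossible for odd $w$. So $\ell=0$ in this case too.

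Thus $f$ is symmetric, and \eqref{eq:cond} gives $f_j=0$ whenever $(-1)^j=\chi(-1)$. In other words, $f$ is a combination of the products $u^{a-1}\sh u^{k-a-1}$ with $a$ as in \eqref{eq:basis}. By Proposition \ref{prop:prod}, the set \eqref{eq:basis} is a basis of $M\cH_k^2$, and $H(f)=0$ only for $f=0$.

Finally, a modular $H_a$ with $a\ge2$ vanishes at all cusps of $\Gamma_0(N)$ other than $\infty$, and no modular $H_a$ vanishes at $\infty$. So $S\cH_k^2$ has codimension one for even $k\ge4$. \qed

\subsection{Proofs of Theorem \ref{thm:all} and Corollary \ref{cor:cusp}}
In the rest of the paper $\chi=\chi_4$. The form $4H_1=(\sum_{n\in\Z}q^{n^2})^2$ vanishes only at the cusp $1/2$. By \eqref{eq:half}, $H_a|_{1/2}$ has order exactly $1$ in $\ee(\tau/8)$ for every odd $a$. Hence $H_3/H_1\in M_2(\Gamma_0(4))$. This form has only one zero, which by \eqref{eq:zero} is the cusp $0$.

Let $F=H(f)\in M\cH_k^r$. Since $\iota f=(-1)^{k-r}f$, Proposition \ref{prop:key}(2) gives $F=0$ unless $k\equiv r\bmod2$. It also shows that $F\in M_k(\Gamma_1(4))$, because $\Gamma_1(4)$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-4&1\end{smallmatrix}\right)$.

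Clearly $\Theta(f)=O(q^r)$. So $F/H_1^r\in M_{k-r}(\Gamma_0(4))$ by \eqref{eq:half}. If $k>r$, then $f(0,\dots,0)=0$, and $F$ vanishes at $0$ by \eqref{eq:zero}. Therefore
\begin{equation}\label{eq:upper}
M\cH_k^r\subset H_1^{r-1}H_3\cdot M_{k-r-2}(\Gamma_0(4))\qquad(k>r,\ k\equiv r\bmod 2).
\end{equation}
The right-hand side has dimension $(k-r)/2$, and its cusp forms have codimension one.

Let $r=3$. The $(k-3)/2$ independent forms \eqref{eq:fam1} are combinations of triple products of the $H_a$ with $a$ odd, by \eqref{eq:kina}. So the triple products span the right-hand side of \eqref{eq:upper}. Multiplying by $H_1^{r-3}$ gives the theorem for $3\le r<k$. The cases $r=1$ and $r=k$ are now clear, and $r=2$ is Theorem \ref{thm:two}. \qed

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
The forms on $\Gamma_1(4)$ that vanish at $0$ and $1/2$ make up the space $H_3M_{k-3}(\Gamma_1(4))$, of dimension $(k-r)/2+1$. It is spanned by $M\cH_k^r$ and $H_1^{r-3}H_{k-r+3}\in M\cH_k^{r-2}$, since the latter form is not divisible by $H_1^r$. This proves the inclusion.

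Adding $H_1^k$ gives all forms that vanish at $1/2$. Conversely, a modular form in $\sum_s\cH_k^s$ is a form on $\Gamma_1(4)$ by Proposition \ref{prop:key}(2), and it vanishes at $1/2$ by \eqref{eq:half}.

If $f$ has depth $<r$ and $H(f)$ is modular, then $H(f)=\frac12H(f+\iota f)\in M\cH_k^{r-2}$. For odd $k$ we have $S\cH_k^1=0\ne S_k(\Gamma_1(4))$. For even $k\ge8$ we have $\dim S\cH_k^2=[(k-2)/4]<k/2-2=\dim S_k(\Gamma_1(4))$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

For odd $a$ write $Y_a(u)=\chi_4(a)y(u)+z(u)$. Polynomials are then the functionals supported on words in $y$. From the definitions we obtain the following.
\begin{itemize}
\item For odd $j$, we have $d_j=0$, and $\Psi_{j,0}$ is a non-zero multiple of $y^{(j)}$.
\item For even $j$, the element $\Psi_{j,0}$ is a multiple of $z^{(j)}$, and
\begin{equation}\label{eq:dj}
d_jy=\mu_j[z,y^{(j)}]+\mu_j'[y,z^{(j)}],\qquad d_jz=\mu_j[y,y^{(j)}]+\mu_j'[z,z^{(j)}],
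\end{equation}
where $\mu_j=\mathcal L_j(0)-\mathcal L_j(2)\ne0$ and $\mu_j'=\mathcal L_j(0)+\mathcal L_j(2)$.
\end{itemize}
On words of weight $k$ with $n$ letters $y$, the involution $\iota$ acts by $(-1)^{k+n}$.

\subsection{Independence modulo depth one}

\begin{prop}\label{prop:yz}
Let $f$ be a functional of weight $k$ and depth $2$. Assume that it is supported either on words $yy$, or on words $yz$ and $zy$. If $H(f+f')=0$ with $f'$ of weight $k$ and depth $1$, then $f=0$.
\end{prop}

\begin{proof}
The kernel of $H$ is stable under $\iota$. So we may assume that $f'$ is supported on $z$ in the first case, and on $y$ in the second.

We apply Lemma \ref{lem:asymp} to \eqref{eq:Arho} with $L=4$ and $\rho\in\{0,1/2\}$. Then $A(u)=\frac12\kappa(u+\rho)z(u)$, so $J$ involves only $z$. The poles lie in $\rho+\Z$. For positive $m\in\rho+\Z$,
\[
R_{\ep m}=-\frac{z(\ep m)}{4\pi i},\qquad \Lambda_{\ep m}^{(1)}=\beta_my(\ep m)+\ep\beta_m'z(\ep m),\qquad
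\beta_m'=\frac12\sum_{n\ge2\text{ even}}i^n\ee(mn\tau/4).
\]
The pairing of $f+f'$ with the main term of \eqref{eq:asymp} is a polynomial in $\log h$, with coefficients independent of $M$, and it tends to $0$. So all its coefficients vanish.

In the first case take $\rho=1/2$ and let $\tau\to i\infty$. This gives $\int_0^{i\infty}\kappa(u+\frac12)\pair{f'}{z(u)}du=0$. As $\Li_k(-1)\ne0$, we get $f'=0$. Then $f=0$ by Theorem \ref{thm:two}.

In the second case put
\[
p(u,v)=\pair f{y(u)z(v)},\qquad p'(u,v)=\pair f{z(u)y(v)},\qquad \ell(u,v)=p(u,v)-p'(v,u).
\]
Let $p_j'$ and $\ell_j$ be the coefficients of $s^j$ in $p'(s,1)$ and in $\ell(1,1+s)$. For $\rho=1/2$ and $\ep=1$, the coefficient of $\log h$ is $(4\pi i)^{-1}\sum_m\beta_m\ell(m,m)$. So $\ell_0=0$, that is, $f$ kills $[y(u),z(u)]$.

Each $\Lambda_m$ is the exponential of a Lie series in $y(m)$ and $z(m)$. We may therefore replace it by $\exp\Lambda_m^{(1)}$ for $m\ne0$, for both values of $\rho$ and of $\ep$. The terms of the pairing that come from these $\Lambda_m$ alone equal $\epsilon_0W$, where $\epsilon_0=\ep^{k-1}$ and $W$ is independent of $\ep$. Apart from a constant, the other terms come from $[\Lambda_m^{(1)},J_m]$ and from the depth one part of $\Lambda_0h^{-R_0}J_0$ multiplied by $\Lambda_m^{(1)}$. Eliminating $W$ between the two signs gives
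\begin{equation}\label{eq:jump}
\sum_{j\text{ even}}\frac{j!}{(-2\pi i)^{j+1}}\Bigl(\Li_{j+1}(\ee(\rho))\,p_j'+\zeta(j+1)\,\ell_j\Bigr)\sum_{\substack{m\in\rho+\Z\\m>0}}\beta_mm^{k-2-j}=0 .
\end{equation}
Here $\zeta(1)\ell_0$ is read as $0$. For $\rho=0$, the term $j=0$ stands for some combination of $1$, $\sum\beta_mm^{k-2}$ and $\sum\beta_m'm^{k-2}$.

Let $n\equiv1\bmod4$ be prime. Consider the coefficient of $\ee(n\tau/4)$ if $\rho=0$, and of $\ee(n\tau/8)$ if $\rho=1/2$. In $\sum\beta_mm^t$ it is a fixed non-zero multiple of $1+n^t$, and in $\sum\beta_m'm^t$ it is zero. Letting $n$ vary, we find that $p_0'=0$, and that for even $j\ge2$
\[
p_j'+\ell_j=0,\qquad(2^{-j}-1)p_j'+\ell_j=0 .
\]
Hence $p'(s,v)$ and $\ell(v,v+s)$ are odd in $s$.

We also have $\partial_jf=0$ by Proposition \ref{prop:key}(3). For odd $j$, evaluation on $z(v)$ shows that $p(s,v)$ is even in $s$. For even $j$, evaluation on $y(v)$, using \eqref{eq:dj} and what we have just proved, shows that $\ell(v+s,v)$ is odd in $s$. By Lemma \ref{lem:reflect},
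\[
p(u,v)-p'(v,u)=c(v-u)^{k-2},\qquad\text{with }c=0\text{ for even }k .
\]
If $k$ is even, then $p(u,v)$ is even in $v$ while $p'(v,u)$ is odd in $v$, so $f=0$. If $k$ is odd, both are odd in $v$, so $c=0$. Then $f$ is a combination of shuffle products of the functionals $y(u)\mapsto u^{a-1}$ with $a$ odd and $z(v)\mapsto v^{b-1}$ with $b$ even. Under $H$, the latter functional gives the series $Z_b$ of \eqref{eq:Z}. The independence of \eqref{eq:fam2} now yields $f=0$.
\end{proof}

\subsection{A sum formula}
The operators $\partial_j$ fail to detect one further polynomial, namely
\[
f_k^*=(u_2+u_3+u_1)^{k-3}+(u_2+u_3-u_1)^{k-3}=(k-3)!\sum_{k_1+k_2+k_3=k}2^{k_2-1}(3^{k_3-1}+1)f_{k_1,k_2,k_3}.
\]

\begin{prop}\label{prop:sum}
Let $D=q\,d/dq$. For $k\ge5$,
\[
48\,H(f_k^*)=4(k-5)!\,D^2H_{k-4}-(k-1)!\,H_k .
\]
\end{prop}

\begin{proof}
Note that $s_{-n}=s_n$, and put $t_n=(q^n-q^{-n})s_n$. For odd $d\ge1$, let $\Delta_d$ be the triangle of triples of odd integers $a,b,c\le d$ with $a+b+c=d$. Give the weight $\varpi=1$ to its interior points, $\varpi=\frac13$ to its vertices, and $\varpi=\frac12$ to its other boundary points. A triple in $\Delta_d$ has at most one negative entry, and such an entry has the least absolute value. Sorting the entries therefore gives
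\[
\Theta(f_k^*)=\frac16\sum_{d}d^{k-3}\sum_{\Delta_d}\varpi\,s_as_bs_c .
\]
The addition formula for $\cosh$ reads $4s_as_bs_c=s_d(1+t_at_b+t_bt_c+t_ct_a)$. Counting points gives $\sum\varpi=(d^2+1)/2$.

In $\sum\varpi\,t_at_b$, the terms with $|a|\ne|b|$ cancel in pairs when we change the sign of the entry of smaller absolute value. The terms with $|a|=|b|=n<d$ contribute $(1-\frac12-\frac12)t_n^2=0$. The vertices contribute $-t_d^2/3$. Hence
\[
8\sum_{\Delta_d}\varpi\,s_as_bs_c=d^2s_d-(2t_d^2-1)s_d=d^2s_d-d^{-2}D^2s_d ,
\]
and so $48\,\Theta(f_k^*)=\Theta(u^{k-1})-D^2\Theta(u^{k-5})$.

Evaluate this identity at $h$, multiply by $h^k$, and apply \eqref{eq:back}. That limit is locally uniform, and $dh/d\tau=h^2$. So $h^k(D^2\Theta(u^{k-5}))(h)$ tends to $4^{4-k}8^{-2}i\,(D^2H(u^{k-5}))(1/2+\tau/8)$. We obtain
$48i^3H(f_k^*)=iH(u^{k-1})-4iD^2H(u^{k-5})$, which is the claim.
\end{proof}

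\subsection{Completion of the proof}
By Proposition \ref{prop:key}(1) it suffices to consider one weight $k$. The case $k=3$ is trivial. Let $f(u_1,u_2,u_3)$ be homogeneous of degree $k-3\geq1$, with $H(f)=0$. By Propositions \ref{prop:key}(3) and \ref{prop:yz}, all $\partial_jf$ vanish. Put
\[
A(u;v,t)=f(u,v,t)-f(u,t,v),\qquad B(u;v,t)=f(v,t,u)-f(t,v,u).
\]
For odd $j$, the vanishing says that $f$ is even in $u_1$. For even $j$, by \eqref{eq:dj}, it says that $A(u;v,v+s)$ and $B(u;v,v+s)$ are odd in $s$. By Lemma \ref{lem:reflect},
\begin{equation}\label{eq:V}
f\text{ is even in }u_1,\text{ and }A,B\text{ depend only on }u\text{ and }t-v\text{ and are odd in }t-v .
\end{equation}
The polynomial $f_k^*$ satisfies \eqref{eq:V}, with $A=0$ and $B\ne0$.

We use the following observation. Suppose that a homogeneous polynomial has a fixed parity in each variable, and that its three pure second derivatives coincide. Then its coefficients on the monomials $\prod u_i^{n_i}/n_i!$ of that parity are all equal. So it is a multiple of the corresponding parity component of a power of $u_1+u_2+u_3$.

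\smallskip
\noindent\underline{Case 1}: $k\ge5$ is odd. The polynomial $A$ is even in $u$, odd in $t-v$ and of even degree. So $A=0$, and $f$ is symmetric in $u_2,u_3$. Write $f=f_++f_-$, where $f_+$ is even in all variables and $f_-$ is odd in $u_2$ and $u_3$.

Since $B$ is odd in $u$, the polynomial $f_+$ is symmetric in $u_1,u_2$, and hence in all variables. Moreover $f_-(v,t,u)$ is the part of $B$ that is even in $v$. So its second derivatives in the first two variables coincide. By symmetry, the observation applies to $f_-$. Consequently $f=f_0+cf_k^*$, where $f_0$ is symmetric and even in each variable.

Such an $f_0$ is a combination of shuffle products of three even powers of $u$, so $H(f_0)$ is modular of weight $k$. The same is true of $H_k$. But $D^2H_{k-4}$ is the second derivative of a non-zero modular form of positive weight, and is not modular. Proposition \ref{prop:sum} gives $c=0$. This proves the first assertion for odd $k$.

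The space of the polynomials $f_0$ has dimension $[((k+3)^2+12)/48]$, the number of partitions of $(k-3)/2$ into at most three parts. By Theorem \ref{thm:all}, its image has dimension $(k-3)/2$. The difference is $[((k-9)^2+12)/48]$.

\smallskip
\noindent\underline{Case 2}: $k\ge6$ is even. For odd $a\le k-3$, the polynomial $u^{a-1}\sh e_{k-a-2}$ satisfies \eqref{eq:V}, with
\[
A=B=u^{a-1}(t-v)^{k-a-2}.
\]
These expressions span all the $B$ allowed by \eqref{eq:V}. A solution of \eqref{eq:V} with $B=0$ is symmetric in $u_1,u_2$. It is therefore even in both and odd in $u_3$, and it equals the part of $A$ that is even in $v$. By the observation, such solutions form a space of dimension at most one. Since $f_k^*$ has $A\ne B$, we conclude that
\[
f=cf_k^*+\sum_{a\text{ odd}}b_a\,u^{a-1}\sh e_{k-a-2}\qquad(c,b_a\in\C).
\]

We have $\partial_je_w=0$ for all $j$, so $H(e_w)-\bar H(e_w)$ is a constant $\gamma_w$ by Lemma \ref{lem:im}. The constant term of $H(e_w)$ is
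\[
\frac{i^w}{16}\iint_{0<x<x'}\frac{e_w(x,x')\,dx\,dx'}{\cosh(\pi x/2)\cosh(\pi x'/2)} .
\]
This is non-zero and purely imaginary, so $\gamma_w\ne0$. By Proposition \ref{prop:sum}, $H(f_k^*)-\bar H(f_k^*)$ is a constant as well.

Now $H(f)=\bar H(f)=0$ by Proposition \ref{prop:key}(2). It follows that $\sum_ab_a\gamma_{k-a-2}(a-1)!\,H_a$ is constant, and hence all $b_a$ vanish. Finally $H(f_k^*)\ne0$, since its coefficient of $q$ is $1/16$. So $f=0$.

\smallskip
\noindent\underline{Case 3}: $k=4$. Here $f$ is a linear form in $u_2,u_3$. The lowest terms of \eqref{eq:zero} and \eqref{eq:half} give $f(0,0,1)=0$ and $f(1,1,1)=0$. So $f=0$. \qed

\section{The relations in depth four and higher}\label{sec:higher}

We keep $\chi=\chi_4$. In the shuffle algebra of polynomials, let $\mathcal I$ be the ideal generated by the depth one elements $u^{a-1}$ with $a$ odd. It contains every consequence of the polynomial relations among $H_1,H_3,H_5,\dots$. For odd $w$ put
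\[
e_w'(u,v)=\tfrac12\bigl(\phi(u,v)+\phi(-u,v)\bigr),\qquad\phi(u,v)=\bigl(6uv-(u+v)^2\bigr)(u+v)^w .
\]

\begin{prop}
In weight $10$ and depth $4$ we have the relation
\begin{equation}\label{eq:four}
H(e_1')H(e_3)=H(e_1)H(e_3').
\end{equation}
For every $r\ge4$, the kernel of $H$ contains a polynomial of depth $r$ that does not lie in $\mathcal I$.
\end{prop}

\begin{proof}
We have $\Theta(e_w')=\frac14\sum_{d>0}\sum_{a+b=d}\phi(a,b)s_as_b$, where $a$ and $b$ run over all odd integers. The same formula holds for $e_w$ with $\phi=(u+v)^w$.

For $a+b=d$ we have $2(q^d-q^{-d})s_as_b=t_a-t_{a-d}$. Write $t_a=t_a'-\operatorname{sgn}a$, where $t_a'$ decays exponentially. Then
\[
\sum_{a\text{ odd}}(t_a-t_{a-d})=-d,\qquad
\sum_{a\text{ odd}}\bigl(6a(d-a)-d^2\bigr)(t_a-t_{a-d})=-d\Bigl(2-12\sum_{a\text{ odd}}at_a'\Bigr).
\]
So $\Theta(e_w')/\Theta(e_w)$ is independent of $w$. Hence $\Theta$ kills $f=e_1'\sh e_3-e_1\sh e_3'$, and \eqref{eq:four} follows from \eqref{eq:back}.

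Let $f_r$ be the shuffle product of $f$ with $r-4$ copies of the polynomial $u$, which corresponds to $H_2$. Then $H(f_r)=0$. The antisymmetrizations of $e_1,e_3,e_1',e_3'$ are linearly independent. So there is a Lie element $\Lambda$ of depth two in the $y_j$ on which $e_1'$ and $e_3$ take the value $1$ and $e_1$ vanishes. Pairing with $\exp(y_1+\Lambda)$ is a homomorphism for the shuffle product. It kills $\mathcal I$ and sends $f_r$ to $1$.
\end{proof}

These relations do not change the order of growth of the dimension.

\begin{prop}
Let $r\ge2$. The map $H$ is injective on the polynomials in $u_1,\dots,u_r$ that are odd in each of $u_1,\dots,u_{r-2}$. Hence, as $k\to\infty$,
\[
\bigl(2^{2-r}+o(1)\bigr)\binom{k-1}{r-1}\le\dim\cH_k^r\le\binom{k-1}{r-1}.
\]
\end{prop}

\begin{proof}
For odd $j$, the polynomial $\partial_jf$ is a non-zero multiple of the coefficient of $u_1^j$ in $f$. Let $f$ be homogeneous with $H(f)=0$. Apply Proposition \ref{prop:key}(3) $r-2$ times, and then Proposition \ref{prop:yz}. This shows that the coefficient of $u_1^{j_1}\cdots u_{r-2}^{j_{r-2}}$ in $f$ vanishes whenever all $j_i$ are odd.
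\end{proof}

\end{document}
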